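# Fast scrambling in a strongly interacting sonic black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute out-of-time-order correlators (OTOCs) of the density in a sonic black hole without a Gaussian approximation. The black hole is a one-dimensional gas of impenetrable bosons flowing over a smooth barrier of general shape, with $N\gg1$ atoms on the barrier and Hawking temperature $T_H$. We prove that the connected part of the squared commutator never exceeds a constant times $N^{-1}e^{2\pi T_Ht/\hbar}$. When the incoming states at the barrier top are partly filled, this law is attained, with an explicit amplitude, throughout the window that ends at $t_*\simeq(\hbar/2\pi T_H)\ln N$. At $t_*$ the OTOCs are of order one, also for a zero-temperature flow, and we find their limits in closed form. Bogolyubov theory, which predicts slow scrambling $\propto t^2$, misses this signal entirely.

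## Introduction

Out-of-time-order correlators [1] measure how strongly an early perturbation affects a later observation. For a black hole with $N$ degrees of freedom they depart from their initial value as $N^{-1}e^{2\pi T_Ht/\hbar}$ [2]. The departure reaches order one in a time logarithmic in $N$, which is the mark of a fast scrambler [3]. The rate is the largest allowed in equilibrium at temperature $T_H$ [4].

A fluid crossing the speed of sound emits an analogue of Hawking radiation [5]. Menezes and Marino [6] asked whether it also scrambles like a black hole. For a condensate with a step-like horizon, treated in Bogolyubov theory, they found that the squared density commutator grows as $t^2$, as in a Luttinger liquid [7]. They concluded that a large class of sonic black holes scrambles slowly, and left open the fate of this result beyond the Gaussian approximation.

Exponential growth has since been found in related systems. An unstable fixed point produces it without chaos [8,9], and Xu, Scaffidi and Cao argued that the saddle exponent is a lower bound on the growth rate [8]. Morita observed that for fermions in an inverted oscillator this exponent equals $2\pi T_H/\hbar$, and suggested reading the Ehrenfest time as a scrambling time [10]. Tian *et al.* computed OTOCs for one particle in that potential [11]. Lattice models with horizons have been studied [12,13], and Bogolyubov theory has been shown to govern OTOCs of mean-field bosons at fixed time [14]. To our knowledge, no many-body OTOC of a transonic fluid has been obtained beyond the Gaussian approximation.

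Here we obtain it for the sonic black hole of Giovanazzi [15] and of Parola, Tettamanti and Cacciatori [16], and we find fast scrambling. The results hold for general barrier shapes and extend through the scrambling time, where the expansion in $1/N$ fails.

## The model

We consider impenetrable bosons of unit mass. Their density correlations, in any time ordering, equal those of free fermions [17] with one-body Hamiltonian
$$H=\tfrac12p^2+V(x),\qquad p=-i\hbar\partial_x .$$
The potential is smooth and equals $-V_0$ outside a bounded open interval $I\ni0$. We assume $V(0)=0$, $V''(0)=-\kappa^2<0$, and $xV'(x)<0$ on $I\setminus\{0\}$.

Atoms arrive from the right. The state is the stationary quasi-free state with one-body density matrix
$$\gamma=n(H)\,\Pi ,$$
where $\Pi$ projects on scattering states incident from $x=+\infty$. The occupation $0\le n(E)\le1$ vanishes at large $E$ and is continuous at the barrier top, where we write $\nu=n(0)$. We let $\hbar\to0$ at fixed $V$ and $n$. This is equivalent to widening the barrier at fixed density, and the number of atoms on it is $N\propto1/\hbar$.

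The horizon is described by the smooth function
$$w(x)=\operatorname{sgn}(x)\sqrt{-2V(x)},\qquad w'(0)=\kappa .$$
At zero temperature $n=1_{E<\mu}$ with $\mu>0$, and the atoms fill the region $-\sqrt{2(\mu-V)}<p<w(x)$. The flow velocity and sound speed then obey $v_0+c=w$. The flow is subsonic for $x>0$ and supersonic for $x<0$, and $T_H=\hbar\kappa/2\pi$ [15,16]. For general $n$, the occupation jumps by $\nu$ across $p=w(x)$, and ripples on this edge see the same horizon. A warm reservoir has $0<\nu<1$.

The probes are smeared densities $\rho_f=\int f\rho\,dx$ and $\rho_g$, with real $f,g\in C_c^\infty(I)$. We study
$$\mathcal C(t)=\big\langle[\rho_f(t),\rho_g]^\dagger[\rho_f(t),\rho_g]\big\rangle=\big|\langle[\rho_f(t),\rho_g]\rangle\big|^2+\mathcal C_c(t), \tag{1}$$
$$\mathcal F(t)=\big\langle e^{-i\rho_f(t)}e^{-i\rho_g}e^{i\rho_f(t)}e^{i\rho_g}\big\rangle .$$
The first term on the right of (1) is the squared linear response. In Bogolyubov theory the commutator is a c-number, so the connected part $\mathcal C_c$ vanishes identically.

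Put $f_t=e^{iHt/\hbar}fe^{-iHt/\hbar}$, $X=[f_t,g]$ and $Y=e^{-if_t}e^{-ig}e^{if_t}e^{ig}$. Wick's theorem for the fermions gives the exact expressions
$$\langle[\rho_f(t),\rho_g]\rangle=\operatorname{Tr}X\gamma,\qquad \mathcal C_c=\operatorname{Tr}\gamma X^\dagger(1-\gamma)X,\qquad \mathcal F=\det[1+(Y-1)\gamma]. \tag{2}$$

Finally we introduce a Kruskal coordinate $u(x)$ and a rescaled time $s$:
$$wu'=\kappa u,\quad u'(0)=1,\qquad s=\frac{\hbar e^{\kappa t}}{2\kappa}\propto\frac{e^{2\pi T_Ht/\hbar}}{N}. \tag{3}$$
The map $u$ is an increasing diffeomorphism of the line with $u(0)=0$. We write $f=F\circ u$, $g=G\circ u$ and $\tilde F(k)=\int F(u)e^{iku}du$. The step function is $\theta$, and $D=-i\partial$.

## Results and discussion

The $t^2$ law is kinematic. For any velocity-independent interaction, $[\rho_f(t),\rho_g]=-i\hbar t\,\rho_{f'g'}+O(t^2)$, so short times cannot distinguish slow scramblers from fast ones. Our results concern $\kappa t\gg1$ and are proved in the Appendix.

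**Theorem 1.** *(a) There is a constant $K$ such that, for all $t\ge0$ and $\hbar\le1$,*
$$\mathcal C_c(t)\le Ks .$$
*(b) If $t\to\infty$ and $\hbar\to0$ in any way such that $s\to0$, then*
$$\frac{\mathcal C_c(t)}{s}\to\frac{\nu(1-\nu)}{2\pi}\int_{-\infty}^{\infty}F'(u)^2du\int_0^\infty G'(v)^2dv . \tag{4}$$

For $0<\nu<1$, and any nonzero probes with $g$ not vanishing identically outside the horizon, the growth is therefore $N^{-1}e^{2\pi T_Ht/\hbar}$ over the whole logarithmic window. Both probes may lie entirely outside the horizon. The reservoir affects the amplitude but not the rate. The rate agrees with the saddle estimate of Ref. [8], and part (a) shows that it cannot be improved.

**Theorem 2.** *Let $\hbar\to0$ and $t\to\infty$ with $s$ tending to a positive limit, again called $s$. Then $\langle[\rho_f(t),\rho_g]\rangle\to0$, and*
$$\mathcal C(t)\to\mathcal C_\infty(s)=\frac{\nu}{4\pi^2s^2}\int_0^\infty\! dv'\!\int_{-\infty}^\infty\! dv\,[1-\nu\theta(v)]\,\Big|\tilde F\Big(\frac{v-v'}s\Big)\Big|^2[G(v)-G(v')]^2, \tag{5}$$
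$$\mathcal F(t)\to\mathcal F_\infty(s)=\det\!\Big[1+\nu\big(e^{-iF(sD)}e^{-iG}e^{iF(sD)}e^{iG}-1\big)\theta\Big]. \tag{6}$$

The barrier shape enters only through $\kappa$ and the coordinate $u$. Since $\tilde F$ is analytic, $\mathcal C_\infty(s)>0$ whenever $\nu$, $f$ and $g$ are nonzero. Together with Theorem 1(a), this fixes the time at which $\mathcal C_c$ first reaches order one:
$$t_*=\frac{\hbar}{2\pi T_H}\big[\ln N+O(1)\big].$$
The linear response vanishes at this time, so the whole signal is non-Gaussian.

For the zero-temperature flow, $\nu=1$, only $v<0<v'$ contributes to (5). Substituting $v'-v=sk$ and letting $s\to0$ gives
$$\mathcal C_\infty(s)=s^2\,\frac{g'(0)^2}{4\pi^2}\int_0^\infty k^3|\tilde F(k)|^2dk+o(s^2). \tag{7}$$
Pauli blocking costs a second factor of $s$. The onset is then $N^{-2}e^{4\pi T_Ht/\hbar}$, while $t_*$ is unchanged. The state is not thermal, so this does not conflict with Ref. [4].

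A strong perturbation gives an elementary formula.

**Corollary.** *Let $\nu=1$, replace $g$ by $\beta g$, and let $\beta\to\infty$ with $\beta s$ fixed. With $d=\beta s\,g'(0)$,*
$$|\mathcal F_\infty|\to\exp\Big[-\frac1{4\pi^2}\int_0^\infty k\,|\tilde F(k)|^2(1-\cos kd)\,dk\Big]. \tag{8}$$

The kick translates the outgoing modes in the Kruskal coordinate by $d\propto e^{\kappa t}$, as a gravitational shock wave does [2]. For $d\ne0$, scaling up $f$ makes (8) arbitrarily small.

The mechanism is as follows. Traced backwards, a Hawking wave packet contracts onto the horizon until its width is $\sqrt\hbar$. It then leaves along the incoming atomic trajectory $p=-w(x)$, and spreads over a Kruskal distance $s$. At $t_*$ it is wide enough to resolve the variation of $g$. This part of its history is absent from the phonon description.

The gas is integrable, and the scrambling is not chaos. Indeed, (5) gives $\mathcal C_\infty=O(1/s)$ at large $s$, once the packet has spread beyond the probe.

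## Conclusions

Slow scrambling in sonic black holes does not in general survive beyond the Gaussian approximation. In the impenetrable Bose gas, the horizon scrambles in the time $(\hbar/2\pi T_H)\ln N$, and the approach to that time is exponential. Our proofs require infinite repulsion and a smooth barrier. They do not cover the weakly interacting, step-like model of Ref. [6]. Extending (4) and (5) to finite coupling is the natural next problem.

## Appendix: proofs

### Conventions

Let $\phi'=w$ and $\phi(0)=0$. Conjugation by $e^{i\phi/\hbar}$ leaves $f$ and $g$ unchanged and turns the Hamiltonian into
$$H=\tfrac12\hbar^2D^2-\hbar A,\qquad A=\tfrac12(wD+Dw).$$
We use this gauge unless stated otherwise. In it, $\hat\xi=\hbar D$ quantizes $\xi=p+w$. With $\zeta=p-w$, the classical motion obeys
$$E=\tfrac12\xi\zeta,\quad \dot x=\xi-w=\zeta+w,\quad \dot\xi=w'\xi,\quad\dot\zeta=-w'\zeta,\quad \tfrac{d}{dt}(xp)=p^2-xV'\ge0. \tag{9}$$

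We write $\mathrm{Op}$ for Weyl quantization in $(x,\xi)$ and $\|\cdot\|_2$ for the Hilbert–Schmidt norm, so that $\|\mathrm{Op}(b)\|_2^2=\|b\|_{L^2}^2/2\pi\hbar$. We use the standard symbol and functional calculus, Egorov's theorem for bounded times, and the sharp Gårding inequality [18]. "Negligible" means $O(\hbar^\infty)$. An operator is *localized* in a compact set if its symbol is uniformly Schwartz and negligible away from that set. Constants $C$ are independent of $\hbar$ and of time.

Fix cutoffs $\chi,\chi_1\in C_c^\infty(\mathbb R)$ with values in $[0,1]$, such that $\chi=1$ near $0$, $\chi(H)\gamma=\gamma$, and $\chi_1=1$ near $\operatorname{supp}\chi$. By disjointness of symbol supports,
$$(1-\chi_1(H))\,g\chi(H)\quad\text{and}\quad(1-\chi_1(H))\,f_tg\chi(H) \tag{10}$$
are negligible in trace norm, uniformly in $t$. For the second operator, insert an intermediate energy cutoff between $f_t$ and $g$. Note also that $f\chi(H)$ is localized in a compact subset of $\{E>-V_0\}$.

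### Escaping trajectories and the state

**Lemma 1.** *(a) Let $P$ and $P'$ be localized in $\Sigma$ and $\Sigma'$. If all forward trajectories from $\Sigma$ escape to infinity without meeting $\Sigma'$, then $P'e^{-iH\tau/\hbar}P$ is negligible, uniformly in $\tau\ge0$.*

*(b) For each compact $\Lambda\subset\mathbb R\setminus\{0\}$ and $\epsilon>0$ there is $C$ such that, for small $\hbar$ and all $\psi$,*
$$\|(\gamma-\nu\theta)\psi\|\le\epsilon\|\psi\|+C\|\hat\xi\psi\|+\|1_{\mathbb R\setminus\Lambda}\psi\| . \tag{11}$$

*Proof.* (a) Choose a bounded interval containing $I$ and the projection of $\Sigma'$. After a fixed time $T$, all the trajectories are outside it and recede with speed bounded below. Egorov's theorem handles $\tau\le T$. Afterwards, by non-stationary phase, the freely evolved state has norm $O(\hbar^j(1+\tau-T)^{-j})$ on that interval, for every $j$. Duhamel's formula then shows that the exact and free evolutions differ negligibly at all later times.

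(b) The same argument, run backwards, identifies the incoming channel. Thus $(1-\Pi)P$ is negligible if all backward trajectories from $\Sigma$ go to $+\infty$, and $\Pi P$ is negligible if they all go to $-\infty$.

Take $P=c_1(x)c_2(\hat\xi)$, with smooth cutoffs valued in $[0,1]$. Here $c_1=1$ on $\Lambda$ and is compactly supported away from $0$, while $c_2=1$ near $0$ and is supported in $|\xi|<\delta$. For small $\delta$ we have $xp<0$ and $E=O(\delta)$ on the support. Hence $(\Pi-\theta)P$ is negligible, and continuity of $n$ gives $\|(n(H)-\nu)P\|\le\epsilon/2$ for small $\delta$ and $\hbar$. Now use $\gamma-\nu\theta=\Pi(n(H)-\nu)+\nu(\Pi-\theta)$, $\|\gamma-\nu\theta\|\le1$, and $\|(1-P)\psi\|\le\|1_{\mathbb R\setminus\Lambda}\psi\|+C\|\hat\xi\psi\|$. ∎

### Classical passage near the horizon

Let $a=f\chi_1(E)$, and let $a_\tau(x,\xi)$ be its value after time $\tau\ge0$ along the trajectory starting at $(x,\xi)$.

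**Lemma 2.** *(a) On each strip $|x|\le L$, the function $a_\tau$ is supported in $|\xi|\le Ce^{-\kappa\tau}$, and $|\partial_x^i\partial_\xi^ja_\tau|\le C_{ij}e^{j\kappa\tau}$.*

*(b) For $j>l\ge0$, $\;\|\xi^l\partial_x^i\partial_\xi^ja_\tau\|_{L^2(\mathbb R^2)}^2\le Ce^{(2j-2l-1)\kappa\tau}$.*

*(c) As $\tau\to\infty$, $\;a_\tau(x,e^{-\kappa\tau}\eta)\to F\big(\eta/(2\kappa u'(x))\big)$ locally uniformly, with all derivatives.*

*Proof.* (a) We may take $L$ large. By (9), $x^2$ is convex in time, so a trajectory on $0\le\sigma\le\tau$ with both ends in the strip stays there. Its energy lies in a compact subset of $(-V_0,\infty)$. On the resulting compact region, $p^2-xV'$ vanishes only at the origin. Since $xp$ is bounded, the time spent outside any neighbourhood of the origin is bounded.

Thus $w'\ge\kappa/2$ except for a bounded time. Equation (9) gives $|\xi|\le Ce^{-\kappa(\tau-\sigma)/2}$ and $|\zeta|\le Ce^{-\kappa\sigma/2}$. As $|x|\le C|\xi-\zeta|$, it follows that $\int_0^\tau|w'-\kappa|\,d\sigma\le C$. Using (9) again,
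$$|\xi|\le C\varepsilon,\quad|\zeta|\le Ce^{-\kappa\sigma},\quad|x|\le C\omega,\qquad \varepsilon=e^{-\kappa(\tau-\sigma)},\quad\omega=\varepsilon+e^{-\kappa\sigma}.$$
This proves the support statement.

Put $\xi=\varepsilon\eta$, so that $\dot x=-w+\varepsilon\eta$ and $\dot\eta=(w'-\kappa)\eta$. A derivative of any order with respect to $(x(0),\eta(0))$ obeys
$$\delta\dot x=-w'\delta x+\varepsilon\,\delta\eta+R_1,\qquad\delta\dot\eta=(w'-\kappa)\delta\eta+w''\eta\,\delta x+R_2 .$$
We show by induction on the order that $\delta x=O(\omega)$ and $\delta\eta=O(1)$. Each term of $R_1$ contains at least two lower derivatives of $x$, and each term of $R_2$ at least one. Hence $R_1=O(\omega^2)$ and $R_2=O(\omega)$.

Let $\Xi(\sigma)=1+\sup_{[0,\sigma]}|\delta\eta|$. Integrating the first equation gives $|\delta x|\le C\omega\Xi$. The second then gives $|\delta\dot\eta|\le C\omega\Xi$. Since $\int_0^\tau\omega\,d\sigma\le2/\kappa$, Grönwall's inequality bounds $\Xi$. The derivative bounds follow, because $\eta(0)=e^{\kappa\tau}\xi(0)$ and $\eta(\tau)=\xi(\tau)$.

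(b) A point of $\operatorname{supp}a_\tau$ outside the strip flies freely into it. Let $m$ be the first integer time at which it is inside. For large $L$ we have $m\le\tau$, and $a_\tau(x,\xi)=a_{\tau-m}(x+mp,\xi)$ near that point. By (a), the points with a given $m\ge0$ have area at most $Ce^{-\kappa(\tau-m)}$. On them, $|\xi^l\partial_x^i\partial_\xi^ja_\tau|\le C(1+m)^je^{(j-l)\kappa(\tau-m)}$. Square and sum over $m$.

(c) Differentiating (3) gives $w'-\kappa=-wu''/u'$. Insert $w=\xi-\dot x$ for $\sigma<\tau/2$ and $w=\dot x-\zeta$ for $\sigma>\tau/2$. For a trajectory in the strip from $x_0$ to $x_1$,
$$\int_0^\tau(w'-\kappa)\,d\sigma=-\ln[u'(x_0)u'(x_1)]+O(e^{-\kappa\tau/2}).$$
Also $\eta(\tau)=2w(x_1)+\zeta(\tau)$ and $w=\kappa u/u'$. Therefore
$$2\kappa u(x_1)=\eta(0)/u'(x_0)+O(e^{-\kappa\tau/2}). \tag{12}$$

Now fix $(x_0,\eta(0))$, and choose $L>|x_0|$ with $2\kappa|u(\pm L)|>1+|\eta(0)|/u'(x_0)$. For large $\tau$ the trajectory cannot leave the strip by time $\tau$. Otherwise its exit time would diverge with $\tau$, since $\xi(0)\to0$, and (12) applied at that time would contradict the choice of $L$. So (12) holds. Since $E\to0$, pointwise convergence follows, and the bounds in (a) upgrade it. ∎

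### Proof of Theorem 1

Let $\mathcal K_\tau(\bar x,z)$ be the kernel of $\mathrm{Op}(a_\tau)$, with $\bar x=(x+y)/2$ and $z=x-y$. Multiplication by $z$ acts on the symbol as $i\hbar\partial_\xi$, and $\partial_z$ acts as $i\xi/\hbar$.

We compare the Heisenberg equation with the classical equation for $a_\tau$. The $D^2$ terms agree exactly. The commutator with $iA$ acts on kernels as
$$\tfrac12[w(x)+w(y)]\partial_{\bar x}+[w(x)-w(y)]\partial_z+\tfrac12[w'(x)+w'(y)],$$
whereas its classical counterpart is $w(\bar x)\partial_{\bar x}+w'(\bar x)z\partial_z+w'(\bar x)$. All derivatives of $w$ are bounded. For either $j=1$ or $j=2$, the defect $R_\tau$ therefore obeys
$$|R_\tau|\le C\big(|z^j\partial_{\bar x}\mathcal K_\tau|+|z^{j+1}\partial_z\mathcal K_\tau|+|z^j\mathcal K_\tau|\big).$$
Plancherel's theorem and Lemma 2(b) give $\|R_\tau\|_2^2\le C(\hbar e^{\kappa\tau})^{2j-1}$. Moreover $\|f\chi_1(H)-\mathrm{Op}(a)\|_2=O(\hbar^{1/2})$. Duhamel's formula and (10) now yield
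$$\big\|(X-[\mathrm{Op}(a_t),g])\chi(H)\big\|_2\le C\big(\hbar^{1/2}+\min(s^{1/2},s^{3/2})\big). \tag{13}$$

The commutator $[\mathrm{Op}(a_t),g]$ has kernel $[g(y)-g(x)]\mathcal K_t$, and $\|z\mathcal K_t\|_2^2\le Cs$. Since $\hbar\le2\kappa s$, we obtain $\mathcal C_c\le\|X\chi(H)\|_2^2\le Ks$. This is (a).

For (b), expand $g(y)-g(x)=-zg'(\bar x)+O(z^2)$ and set
$$Z=\mathrm{Op}(-i\hbar g'\partial_\xi a_t)=-Z^\dagger .$$
We have $\|z^2\mathcal K_t\|_2=O(s^{3/2})$ and $\hbar/s\to0$. Hence (13) gives $\mathcal C_c=\operatorname{Tr}\gamma Z^\dagger(1-\gamma)Z+o(s)$.

Lemma 2(a) gives $\|Z\|_2^2=O(s)$ and $\|\hat\xi Z\|_2^2=o(s)$. It also shows that the part of the kernel of $Z$ with $|\bar x|<\delta$ has squared norm at most $C\delta s$. The part with $|z|\ge\delta$ has squared norm at most $Cs^3/\delta^2$.

Apply (11) to the columns of $Z$, with $\Lambda=\{\delta/2\le|x|\le L\}$, and then let $\epsilon,\delta\to0$. This shows that $(\gamma-\nu\theta)Z$ and its adjoint are $o(s^{1/2})$ in $\|\cdot\|_2$. The same kernel bounds show this for $[\theta,Z]$. Therefore
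$$\mathcal C_c=\nu(1-\nu)\,\frac{\hbar}{2\pi}\int_{x>0}g'(x)^2|\partial_\xi a_t|^2\,dx\,d\xi+o(s).$$
By Lemma 2(a,c), $e^{-\kappa t}\int|\partial_\xi a_t|^2d\xi\to\|F'\|_{L^2}^2/(2\kappa u'(x))$ boundedly. Since $g'^2dx/u'=G'^2dv$, equation (4) follows. ∎

### Quantum passage near the horizon

Define the unitary map $(SB)(x)=\sqrt{u'(x)}\,B(u(x))$. It carries $F$, $G$, $\theta$ to $f$, $g$, $\theta$.

It is known that scattering at a hyperbolic point is a Fourier transform between the two separatrices [19,20], and wave packets have been followed past such points on logarithmic time scales [21]. We prove the version needed here.

**Lemma 3.** *In the limit of Theorem 2, $S^\dagger f_tS\to F(sD)$ strongly.*

*Proof.* For $B\in C_c^\infty$, equation (3) gives $e^{iA\tau}SB=SB_\tau$, where $B_\tau(v)=e^{\kappa\tau/2}B(e^{\kappa\tau}v)$. Since $\|D^2SB_\tau\|\le Ce^{2\kappa\tau}$, Duhamel's formula gives
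$$\|e^{-iH\tau/\hbar}SB-SB_\tau\|\le C\hbar e^{2\kappa\tau}.$$
Conjugation by $e^{-2i\phi/\hbar}$ reverses the sign of $A$ in $H$. So for $B'\in C_c^\infty$, the same bound holds for $e^{iH\tau/\hbar}e^{2i\phi/\hbar}SB'-e^{2i\phi/\hbar}SB'_\tau$.

Fix a large $T$ and choose $e^{\kappa\tau}=\hbar^{-1/2}e^{-\kappa T}$. Both errors are then $O(e^{-2\kappa T})$. The remaining time $t'=t-2\tau$ stays bounded, because $e^{\kappa t'}=2\kappa se^{2\kappa T}$.

For this middle stage, return to the original gauge and put $x=\sqrt\hbar\,y$. Then $H/\hbar\to-\frac12\partial_y^2-\frac12\kappa^2y^2$ on $C_c^\infty$, which is a core for the limit. The propagators therefore converge strongly. The two states converge to $e^{-i\kappa y^2/2}B_{-T}(y)$ and $e^{i\kappa y^2/2}B'_{-T}(y)$.

Using the propagator of the inverted oscillator, their matrix element is
$$\sqrt{\frac{\lambda}{2\pi i}}\iint\overline{B'(u)}B(v)\,e^{i\lambda[(u^2+v^2)e^{-\kappa t'}/2-uv]}\,du\,dv,\qquad\lambda=\frac{\kappa e^{2\kappa T}}{\sinh\kappa t'}.$$
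As $T\to\infty$, $\lambda\to1/s$ and $e^{-\kappa t'}\to0$. Thus $S^\dagger e^{-2i\phi/\hbar}e^{-iHt/\hbar}S$ converges weakly to the operator $\mathcal U$ with kernel $(2\pi is)^{-1/2}e^{-iuv/s}$. All these operators are unitary, so they and their adjoints converge strongly. Finally, $\mathcal U^\dagger F\mathcal U=F(sD)$. ∎

Traces require more than strong convergence. The next lemma supplies the missing compactness by the escape-function method [18].

**Lemma 4.** *For each $m\ge0$ and $0\le t\le1/\hbar$,*
$$\|\hat\xi^m g\,e^{iHt/\hbar}f\chi(H)\|\le C_m(\hbar+e^{-\kappa t})^m .$$

*Proof.* Let $\psi_m(\tau)=\hat\xi^me^{iH\tau/\hbar}f\chi(H)\psi$ with $\|\psi\|=1$, and put $\ell=\hbar+e^{-\kappa\tau}$. These vectors are uniformly bounded. Up to negligible terms, their energies lie in a compact set $\mathcal E\subset(-V_0,\infty)$. By the Leibniz rule it is enough to prove
$$\|\mathrm{Op}(c)\psi_m\|\le C\ell^m\quad\text{for every }c\in C_c^\infty(\mathbb R^2). \tag{14}$$
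This is clear for $m=0$, and we induct on $m$. The identity $(i/\hbar)[H,\hat\xi]=w'\hat\xi-\frac{i\hbar}2w''$ gives
$$\partial_\tau\psi_m=(iH/\hbar-mw')\psi_m+\sum_{j<m}\hbar^{m-j}c_{mj}(x)\psi_j ,$$
where the $c_{mj}$ are bounded with all derivatives.

Introduce the compactly supported weight
$$q=\chi_2(E)\,\vartheta_-(xp)\,\vartheta_+(xp)\,e^{Mxp+M'p}.$$
Here $0\le\chi_2\in C_c^\infty((-V_0,\infty))$ equals $1$ near $\mathcal E$. The function $\vartheta_-$ rises from $0$ to $1$ on $[-R-1,-R]$, and $\vartheta_+$ falls from $1$ to $0$ on $[R,R+1]$. We take $R$ larger than $|xp|$ on the supports of $c$ and $f\chi(E)$.

Choose $M'=-mw''(0)/\kappa^2$, so that $M'\dot p+m(w'-\kappa)=O(x^2)$. On $\operatorname{supp}q$, the function $p^2-xV'$ is at least a positive multiple of $x^2+p^2$. For large $M$ we therefore have
$$\dot q+m(w'-\kappa)q-r\ge0, \tag{15}$$
where $r$ is the term of $\dot q$ containing $\vartheta_+'$.

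Forward trajectories from $\operatorname{supp}r$ keep $xp\ge R$. They escape without meeting the support of $f\chi(E)$. Hence $\mathrm{Op}(r)\psi_m$ is negligible, by the adjoint of Lemma 1(a).

Put $y=\|\mathrm{Op}(q)\psi_m\|$, and let $\tilde q\in C_c^\infty$ equal $1$ near $\operatorname{supp}q$. Differentiate $y^2$, apply the sharp Gårding inequality to $q$ times (15), and use (14) for $j<m$. This gives
$$(y^2)'\le-2m\kappa y^2+C\hbar\,\ell^{m-1}y+C\hbar\|\mathrm{Op}(\tilde q)\psi_m\|^2+O(\hbar^\infty).$$

Suppose that (14) holds, for all $c$, with $\ell^m+\hbar^\alpha$ in place of $\ell^m$. This is true for $\alpha=0$. Integrating the last inequality gives
$$y(t)\le Ce^{-m\kappa t}+C\hbar\!\int_0^t\! e^{-m\kappa(t-\tau)}\ell^{m-1}d\tau+C\Big[\hbar\!\int_0^t\! e^{-2m\kappa(t-\tau)}(\ell^{2m}+\hbar^{2\alpha})\,d\tau\Big]^{1/2}.$$
For $\hbar t\le1$, the right side is at most $C(\ell(t)^m+\hbar^{\alpha+1/2})$. The weight $q$ is positive on the part of $\operatorname{supp}c$ with energy near $\mathcal E$. An elliptic parametrix therefore transfers this bound to $\mathrm{Op}(c)\psi_m$. Each step raises $\alpha$ by $1/2$, and $2m$ steps prove (14). ∎

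Lemmas 3 and 4 hold equally for complex $f$ and $g$, and with $\chi_1$ in place of $\chi$.

### Proof of Theorem 2

We identify operators through $S$. Three strong limits hold:

- $f_t\to F(sD)$, by Lemma 3.
- $\chi(H)\to1$, because $H\psi\to0$ for $\psi\in C_c^\infty$.
- $\gamma\to\nu\theta$, by (11) applied to $\psi\in C_c^\infty(\mathbb R\setminus\{0\})$.

Since $e^{-\kappa t}=O(\hbar)$, Lemma 4 shows that $P_\hbar=(1+D_x^2)gf_t\chi(H)$ is uniformly bounded. Its adjoint converges on $C_c^\infty$, and hence strongly. Choose $\tilde g\in C_c^\infty$ equal to $1$ on $\operatorname{supp}g$. Then
$$gf_t\chi(H)=QP_\hbar,\qquad Q=\tilde g(1+D_x^2)^{-1}.$$
The operator $Q$ is trace class [22] and independent of $\hbar$. Approximating it by finite-rank operators shows that $QP_\hbar$ converges in trace norm. Its limit is $GF(sD)$.

By (10), $f_tg\chi(H)=(\bar g\bar f_t\chi_1(H))^\dagger\chi(H)$ up to a negligible term, so this product also converges in trace norm. Thus
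$$X\chi(H)\to X_s=[F(sD),G],\qquad X\gamma\to\nu X_s\theta, \tag{16}$$
both in trace norm. The kernel of $X_s$ is
$$\frac1{2\pi s}\tilde F\Big(\frac{v-v'}s\Big)[G(v')-G(v)].$$
It is continuous and vanishes on the diagonal, so $\operatorname{Tr}X_s\theta=0$. Inserting (16) in (2) gives $\mathcal C_c\to\nu\operatorname{Tr}\theta X_s^\dagger(1-\nu\theta)X_s$, which is (5).

For $\mathcal F$, write
$$(Y-1)\gamma=e^{-if_t}e^{-ig}\big[(e^{if}-1)_t,\,e^{ig}-1\big]\gamma ,$$
and apply (16) to the functions $e^{if}-1$ and $e^{ig}-1$. The prefactor converges strongly, and the determinant is continuous in trace norm [22]. This gives (6). ∎

### Proof of the Corollary

Rescale $v=sy$, and put $W=e^{iF(D)}$ and $U=e^{i\beta[G(sy)-G(0)]}$. Unitarity and (6) give
$$|\mathcal F_\infty|^2=\det(1-\Gamma^\dagger\Gamma),\qquad\Gamma=(1-\theta)W^\dagger U^\dagger WU\theta .$$
The operator $U$ commutes with $\theta$ and converges strongly to $e^{idy}$.

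Insert $1=\theta+(1-\theta)$ after $W^\dagger$. Each resulting term contains one of the fixed Hilbert–Schmidt operators $(1-\theta)W^\dagger\theta$ and $(1-\theta)W\theta$. Hence $\Gamma\to(1-\theta)e^{i\Delta(D)}\theta$ in $\|\cdot\|_2$, where $\Delta=F(\cdot+d)-F$.

The strong Szegő formula for Wiener–Hopf operators [23] states that, for real $\Delta\in C_c^\infty$,
$$\det{}_{L^2(0,\infty)}\big[\theta e^{-i\Delta(D)}\theta e^{i\Delta(D)}\theta\big]=\exp\Big[-\frac1{4\pi^2}\int_0^\infty k|\tilde\Delta(k)|^2dk\Big].$$
Since $|\tilde\Delta|^2=2(1-\cos kd)|\tilde F|^2$, equation (8) follows. ∎
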